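\documentclass[twocolumn,journal]{IEEEtran}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\wt}{wt}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A Short Proof of Maximal Recoverability for Codes with Order-Optimal Field Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof that the codes of Cai, Miao, Schwartz, and
Tang are maximally recoverable, and determine their minimum distance,
for the full range of parameters. The earlier proofs combine block
elimination with a theorem on linearized Reed-Solomon codes or skew
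polynomials. We replace both steps by one induction, in which a word
gives up a global parity check and loses a nonzero symbol. The same
induction yields the smaller extension degree of Gopi and Guruswami.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{storage} code should make common failures cheap to
repair and rare failures possible to survive. Locally repairable
codes~\cite{GHSY,PKLK} address the first requirement. In the setting
considered here, the $n$ symbols are divided into $m$ repair sets of
size $r+\delta-1$, each of which corrects $\delta-1$ erasures by
itself. A \emph{maximally recoverable} (MR) code, or \emph{partial
MDS} code~\cite{BHH,GHJY}, also meets the second requirement as well
as possible: with $h$ global parity checks, it corrects any $h$
further erasures.

Most work on MR codes concerns the size of the field; see,
e.g.,~\cite{BHH,GHJY,GYBS,GJX} and the survey~\cite{BG}. Let $q$ be a
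prime power of order $\max\{r+\delta,m\}$. Mart\'inez-Pe\~nas and
Kschischang~\cite{MPK} reached field size $q^r$ by means of linearized
Reed-Solomon codes~\cite{MP18}. Cai, Miao, Schwartz, and
Tang~\cite{CMST} reached $q^h$. Independently, Gopi and
Guruswami~\cite{GG} obtained $q^{\min\{h,r\}}$ from a very similar
construction. For fixed $2\leq h\leq\delta+1$ and
$r=\Theta(\sqrt n)$, the last two results match the lower bound
of~\cite{GGY}.

These codes are easy to write down, but their analysis has required
two separate stages. First, for each erasure pattern, the local checks
are removed by block column operations. Second, the remaining matrix
is shown to have full rank by a theorem originating in the work of Lam
and Leroy~\cite{Lam,LL}. In~\cite{CMST} this theorem is the optimality
of linearized Reed-Solomon codes in the sum-rank metric, quoted
from~\cite{MP18,MPK}. In~\cite{GG} it is a bound on the roots of a
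skew polynomial, reproved after developing division, evaluation, and
conjugacy for such polynomials. The corresponding rank statement
in~\cite{MP22} is derived from the Moore determinant and a theorem of
Lam. Dhar and Gopi~\cite{DG} need only Schur complements and
Vandermonde and Moore matrices, but they treat a different code with a
different field size.

In this paper we prove the main theorem of~\cite{CMST} without either
stage. We subtract from a word a twisted Frobenius image of itself,
chosen to cancel one symbol. The difference satisfies all the local
checks and all but one of the global checks imposed on the word. If it
is nonzero, induction applies. If it is zero, the word is supported in
one repair set and has entries in $\F_q$, so an ordinary Vandermonde
matrix bounds its weight.

The codes and their parameters are due to~\cite{CMST,GG}; our
contribution is the proof. Shortening a relation by subtracting its
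image under an automorphism is the classical device of Dedekind and
Artin~\cite{Artin}. That the Frobenius map shifts the rows of a Moore
matrix underlies Overbeck's attack on Gabidulin codes~\cite{Overbeck},
and the twisted version for linearized Reed-Solomon codes is used
in~\cite{HBH}. The point here is that this device preserves the local
checks, so they never have to be eliminated. We are not aware of an
earlier proof of maximal recoverability along these lines.

Section~\ref{sec:pre} fixes the definitions.
Section~\ref{sec:con} recalls the construction and gives the proof.
Section~\ref{sec:end} compares it with the earlier arguments.

\section{Preliminaries}\label{sec:pre}

Write $[n]\triangleq\{1,\dots,n\}$, and let $\wt$ denote Hamming
weight. Throughout, $m,r,\delta,h$ are positive integers with $h<mr$,
which says that the intended dimension $mr-h$ is positive. Set
\[
a\triangleq r+\delta-1,\qquad n\triangleq ma.
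\]
A word of length $n$ is written as an $m\times a$ array $C=(c_{i,j})$
with rows $C_1,\dots,C_m$. The positions of row $i$ form the
\emph{repair set} $S_i$. The restriction of a code $\cC$ to a set $R$
of positions is denoted by $\cC|_R$.

\begin{definition}[\cite{BHH,GHJY,CMST}]\label{def:mr}
A linear code $\cC\subseteq\F_Q^{m\times a}$ is an
\emph{$(n,r,h,\delta,Q)$-MR code} if it has dimension $mr-h$ and
\begin{enumerate}
\item each $\cC|_{S_i}$ has minimum distance at least $\delta$;
\item $\cC|_R$ is an $[mr,mr-h,h+1]$ MDS code whenever $R$ contains
exactly $r$ positions of each repair set.
\end{enumerate}
\end{definition}

We measure a word by the number of its nonzero symbols that must
survive when $\delta-1$ positions are deleted from every row.

\begin{definition}
The \emph{excess} of a word $C$ is
\[
e(C)\triangleq\sum_{i=1}^m\max\{0,\wt(C_i)-\delta+1\}.
\]
\end{definition}

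Besides the Singleton bound, the proof uses two textbook facts.
\begin{itemize}
\item[(V)] Let $\alpha_1,\dots,\alpha_a$ be distinct elements of a
field. If a nonzero vector $x$ over that field satisfies
$\sum_j\alpha_j^\nu x_j=0$ for $0\leq\nu<w$, then $\wt(x)>w$. This is
the nonsingularity of Vandermonde matrices, with $0^0=1$.
\item[(F)] The map $x\mapsto x^q$ is an automorphism of $\F_{q^\ell}$
with fixed field $\F_q$. If $\gamma$ is a primitive element and
$\gamma^z$ is a $(q-1)$th power in $\F_{q^\ell}$, then $q-1$ divides
$z$, because $q-1$ divides the order of $\gamma$.
\end{itemize}

\section{Code Construction and Proof}\label{sec:con}

Let $q\geq a$ be a prime power and $\ell$ a positive integer. Choose
distinct $\alpha_1,\dots,\alpha_a\in\F_q$, a basis
$\omega_1,\dots,\omega_\ell$ of $\F_{q^\ell}$ over $\F_q$, and a
primitive element $\gamma$ of $\F_{q^\ell}$. For $i\in[m]$, $j\in[a]$,
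and $s\geq0$, put
\begin{equation}\label{eq:coef}
\beta_j\triangleq\sum_{\nu=1}^{\ell}\omega_\nu\alpha_j^{\delta-2+\nu},
\qquad
g^{(s)}_{i,j}\triangleq\gamma^{(i-1)\frac{q^s-1}{q-1}}\beta_j^{q^s}.
\end{equation}
Comparing exponents shows that
\begin{equation}\label{eq:rec}
g^{(s)}_{i,j}=\gamma^{i-1}\bigl(g^{(s-1)}_{i,j}\bigr)^q
\qquad(s\geq1).
\end{equation}

\begin{construction}[\cite{CMST,GG}]\label{con}
The code $\cC$ consists of the words $C\in\F_{q^\ell}^{m\times a}$
that satisfy the \emph{local checks}
\begin{equation}\label{eq:local}
\sum_{j=1}^a\alpha_j^\nu c_{i,j}=0
\qquad(i\in[m],\ 0\leq\nu<\delta-1)
\end{equation}
and the \emph{global checks}
\begin{equation}\label{eq:global}
G_s(C)\triangleq\sum_{i=1}^m\sum_{j=1}^a g^{(s)}_{i,j}c_{i,j}=0
\qquad(0\leq s<h).
\end{equation}
\end{construction}

When $\ell=h$ and the $\alpha_j$ are nonzero, \eqref{eq:local}
and~\eqref{eq:global} are exactly the rows of the parity-check matrix
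in~\cite{CMST}. Thus \cite[Theorem~2]{CMST}, which assumes
$q\geq\max\{r+\delta,m+1\}$, is contained in the case $\ell=h$ of the
next theorem. The case $\ell=\min\{h,r\}$ gives the exponent
of~\cite{GG}.

\begin{theorem}\label{thm}
Suppose that $q\geq\max\{r+\delta-1,m+1\}$ and
$\ell\geq\min\{h,r\}$. Then Construction~\ref{con} yields an
$(n,r,h,\delta,q^\ell)$-MR code, whose minimum distance is
\[
d=\left(\left\lfloor\frac hr\right\rfloor+1\right)(\delta-1)+h+1.
\]
\end{theorem}

\begin{IEEEproof}
We prove the following for $0\leq t\leq h$, by induction on $t$.

\smallskip
\noindent\emph{Claim: If $C\neq0$ satisfies the local checks and
$G_s(C)=0$ for $h-t\leq s<h$, then $e(C)\geq t+1$.}
\smallskip

By (V), every nonzero row of $C$ has weight at least $\delta$. This
settles $t=0$. For $t\geq1$, scale $C$ so that some entry $c_{u,v}$
equals $1$, and define a word $C'$ by
\begin{equation}\label{eq:step}
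c'_{i,j}\triangleq c_{i,j}-\gamma^{u-i}c_{i,j}^{\,q}.
\end{equation}
Each local check involves a single row and has coefficients in $\F_q$,
so $C'$ satisfies it too. By~\eqref{eq:rec},
\[
G_s(C')=G_s(C)-\gamma^{u-1}G_{s-1}(C)^q=0
\]
for $h-t+1\leq s<h$. Moreover, $C'$ vanishes wherever $C$ does, and
also at $(u,v)$. As $\wt(C_u)\geq\delta$, this gives
$e(C)\geq e(C')+1$. If $C'\neq0$, then $e(C')\geq t$ by induction, and
we are done.

If $C'=0$, every nonzero entry of $C$ satisfies
$c_{i,j}^{\,q-1}=\gamma^{i-u}$. Since $|i-u|<m\leq q-1$, fact (F)
forces $i=u$, and then $c_{u,j}\in\F_q$. Hence, by~\eqref{eq:coef},
the check $G_{h-1}(C)=0$ reads
$\bigl(\sum_j\beta_jc_{u,j}\bigr)^{q^{h-1}}=0$, that is,
\[
\sum_{\nu=1}^{\ell}\omega_\nu
\sum_{j=1}^a\alpha_j^{\delta-2+\nu}c_{u,j}=0.
\]
The inner sums lie in $\F_q$, so all of them vanish. Together
with~\eqref{eq:local}, this allows us to apply (V) to $C_u$ with
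$w=\delta-1+\ell$. As $C_u$ is the only nonzero row, we get
$\ell<e(C)\leq r$. Now $\ell\geq\min\{h,r\}$ implies $\ell\geq h$, so
$e(C)>h\geq t$. The claim is proved.

\smallskip
\emph{Maximal recoverability.}
The first condition of Definition~\ref{def:mr} holds by (V). Let $R$
contain $r$ positions of each row. By the claim with $t=h$, every
nonzero $C\in\cC$ has
\[
\wt(C|_R)\geq e(C)\geq h+1.
\]
Thus $\cC|_R$ has length $mr$, distance at least $h+1$, and the same
dimension as $\cC$. Counting checks, that dimension is at least
$n-m(\delta-1)-h=mr-h$. The Singleton bound forces equality in both
estimates.

\smallskip
\emph{Minimum distance.}
Let $b_0=\lfloor h/r\rfloor+1$. If a nonzero codeword $C$ has $b$
nonzero rows, then $h<e(C)\leq br$, so $b\geq b_0$ and
\[
\wt(C)=b(\delta-1)+e(C)\geq b_0(\delta-1)+h+1.
\]
Conversely, $b_0\leq m$ and $b_0r\geq h+1$, so we may choose
$b_0(\delta-1)+h+1$ positions in the first $b_0$ rows. At most
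$b_0(\delta-1)+h$ checks involve these positions, and therefore they
support a nonzero codeword.
\end{IEEEproof}

The order-optimality of the field size now follows as
in~\cite{CMST,GG}.

\begin{corollary}[\cite{CMST,GG}]
Fix $h$ and $\delta$ with $2\leq h\leq\delta+1$, and let $n\to\infty$
with $m=\Theta(r)$. Construction~\ref{con} gives MR codes over fields
of size $\Theta(n^{h/2})$, and no smaller order is possible.
\end{corollary}

\begin{IEEEproof}
Take $\ell=h$, and let $q$ be the least power of $2$ allowed by
Theorem~\ref{thm}, so that $q=\Theta(\sqrt n)$. By
\cite[Theorem~I.1]{GGY}, for fixed $h$ and $\delta$ and
$m\geq h\geq2$, every $(n,r,h,\delta,Q)$-MR code has
$Q=\Omega(nr^{\min\{\delta-1,h-2\}})$. Here this bound is
$\Omega(n^{h/2})$.
\end{IEEEproof}

\begin{example}
We trace the induction for $q=4$, $m=3$, and $r=\delta=h=\ell=2$, the
parameters of the example in~\cite{CMST}. Let $\gamma^4=\gamma+1$ in
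$\F_{16}$, $(\alpha_1,\alpha_2,\alpha_3)=(1,\gamma^5,\gamma^{10})$,
and $(\omega_1,\omega_2)=(1,\gamma)$. Then
$(\beta_1,\beta_2,\beta_3)=(\gamma^4,\gamma^3,\gamma^7)$. A word with
rows $(x_i,x_i,0)$ satisfies the local checks, and has
\[
G_0=\gamma^7(x_1+x_2+x_3),\quad
G_1=\gamma^{13}(x_1+\gamma x_2+\gamma^2x_3).
\]
Thus $x=(1,\gamma^3,\gamma^{14})$ gives a codeword. Applying
\eqref{eq:step} with $u=1$ and then $u=2$, and rescaling after each
step, produces
\[
(1,\gamma^3,\gamma^{14})\longmapsto(0,1,\gamma^{14})
\longmapsto(0,0,1).
\]
The three words satisfy $2$, $1$, and $0$ global checks, and their
excesses are $3$, $2$, and $1$.
\end{example}

\section{Concluding Remarks}\label{sec:end}

We have derived the dimension, maximal recoverability, and minimum
distance of the codes of~\cite{CMST} from the single inequality
$e(C)\geq h+1$, and that inequality from the
substitution~\eqref{eq:step}. The proof needs no block elimination,
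sum-rank metric, skew polynomials, or Moore determinants. It also
avoids the distance bound for locally repairable
codes~\cite{GHSY,PKLK}, which~\cite{CMST} uses to evaluate $d$.

The rank statement behind the earlier proofs comes out of the same
induction. Drop the local checks, so that excess becomes weight, and
replace $\beta_j$ by elements $\beta_{i,j}$ that are linearly
independent over $\F_q$ for each fixed $i$. The case $C'=0$ would give
a nontrivial $\F_q$-relation among the $\beta_{u,j}$, so it cannot
occur. It follows that any $h$ columns of the matrix of global checks
are linearly independent. In this sense, proving Theorem~\ref{thm}
directly takes little more work than proving the tool from which it
was previously deduced.

The argument does not reduce the known order of the field size. The
restriction $m\leq q-1$ enters only in confining a word with $C'=0$ to
one row, and the bound on $\ell$ only in estimating the weight of that
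row. An improvement along these lines would have to change one of
those two steps.

\begin{thebibliography}{19}

\bibitem{Artin}
E.~Artin, \emph{Galois Theory}, 2nd~ed., Notre Dame Mathematical
Lectures, no.~2, 1944.

\bibitem{BHH}
M.~Blaum, J.~L. Hafner, and S.~Hetzler, ``Partial-MDS codes and their
application to RAID type of architectures,'' \emph{IEEE Trans. Inf.
Theory}, vol.~59, no.~7, pp.~4510--4519, 2013.

\bibitem{BG}
J.~Brakensiek and V.~Guruswami, ``Maximal recoverability: A nexus of
coding theory,'' arXiv:2602.22042, 2026. Extended version of a survey
in \emph{IEEE BITS}.

\bibitem{CMST}
H.~Cai, Y.~Miao, M.~Schwartz, and X.~Tang, ``A construction of
maximally recoverable codes with order-optimal field size,''
\emph{IEEE Trans. Inf. Theory}, vol.~68, no.~1, pp.~204--212, 2022.

\bibitem{DG}
M.~Dhar and S.~Gopi, ``A construction of maximally recoverable LRCs
for small number of local groups,'' arXiv:2212.12123.

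\bibitem{GYBS}
R.~Gabrys, E.~Yaakobi, M.~Blaum, and P.~H. Siegel, ``Constructions of
partial MDS codes over small fields,'' \emph{IEEE Trans. Inf. Theory},
vol.~65, no.~6, pp.~3692--3701, 2019.

\bibitem{GHJY}
P.~Gopalan, C.~Huang, B.~Jenkins, and S.~Yekhanin, ``Explicit
maximally recoverable codes with locality,'' \emph{IEEE Trans. Inf.
Theory}, vol.~60, no.~9, pp.~5245--5256, 2014.

\bibitem{GHSY}
P.~Gopalan, C.~Huang, H.~Simitci, and S.~Yekhanin, ``On the locality
of codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol.~58,
no.~11, pp.~6925--6934, 2012.

\bibitem{GG}
S.~Gopi and V.~Guruswami, ``Improved maximally recoverable LRCs using
skew polynomials,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022;
arXiv:2012.07804.

\bibitem{GGY}
S.~Gopi, V.~Guruswami, and S.~Yekhanin, ``Maximally recoverable LRCs:
A field size lower bound and constructions for few heavy parities,''
\emph{IEEE Trans. Inf. Theory}, vol.~66, no.~10, pp.~6066--6083, 2020.

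\bibitem{GJX}
V.~Guruswami, L.~Jin, and C.~Xing, ``Constructions of maximally
recoverable local reconstruction codes via function fields,''
\emph{IEEE Trans. Inf. Theory}, vol.~66, no.~10, pp.~6133--6143, 2020.

\bibitem{HBH}
F.~H\"ormann, H.~Bartz, and A.-L. Horlemann, ``Distinguishing and
recovering generalized linearized Reed-Solomon codes,''
arXiv:2304.00627, 2023.

\bibitem{Lam}
T.~Y. Lam, ``A general theory of Vandermonde matrices,''
\emph{Expo. Math.}, vol.~4, pp.~193--215, 1986.

\bibitem{LL}
T.~Y. Lam and A.~Leroy, ``Vandermonde and Wronskian matrices over
division rings,'' \emph{J. Algebra}, vol.~119, no.~2, pp.~308--336,
1988.

\bibitem{MP18}
U.~Mart\'inez-Pe\~nas, ``Skew and linearized Reed-Solomon codes and
maximum sum rank distance codes over any division ring,''
\emph{J. Algebra}, vol.~504, pp.~587--612, 2018.

\bibitem{MP22}
U.~Mart\'inez-Pe\~nas, ``A general family of MSRD codes and PMDS codes
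with smaller field sizes from extended Moore matrices,'' \emph{SIAM J.
Discrete Math.}, vol.~36, no.~3, pp.~1868--1886, 2022.

\bibitem{MPK}
U.~Mart\'inez-Pe\~nas and F.~R. Kschischang, ``Universal and dynamic
locally repairable codes with maximal recoverability via sum-rank
codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~12,
pp.~7790--7805, 2019.

\bibitem{Overbeck}
R.~Overbeck, ``Structural attacks for public key cryptosystems based
on Gabidulin codes,'' \emph{J. Cryptology}, vol.~21, no.~2,
pp.~280--301, 2008.

\bibitem{PKLK}
N.~Prakash, G.~M. Kamath, V.~Lalitha, and P.~V. Kumar, ``Optimal
linear codes with a local-error-correction property,'' in \emph{Proc.
IEEE Int. Symp. Inf. Theory}, 2012, pp.~2776--2780.

\end{thebibliography}

\end{document}
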